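\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\newcommand{\expli}[1]{\quad\text{\footnotesize (#1)}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\Rat}{{\mathbb Q}}
\newcommand{\Real}{{\mathbb R}}

\title{A short proof for the Lebesgue set of the Brjuno function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
  {\sc Abstract}
\end{center}
\begin{quote}
{\footnotesize We give a short proof of the theorem of Balazard and Martin
which identifies the Lebesgue points of the Brjuno function. Once the series
is indexed by the rational numbers, the theorem follows from Legendre's
criterion and one inequality for the integral of the logarithm. The argument
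also shows that the Brjuno function has bounded lower oscillation.}
\end{quote}

\begin{center}
  {\sc Keywords}
\end{center}
\begin{quote}
{\footnotesize Brjuno function, Lebesgue points, Legendre's criterion,
Bounded lower oscillation.}
\end{quote}

\section{Introduction}

Let $X$ be the set of irrational numbers in $]0,1[$, and let
$\alpha:X\to X$ be the Gauss map, $\alpha(x)=1/x-\lfloor 1/x\rfloor$. Write
$\alpha_k$ for its $k$-th iterate, with $\alpha_0(x)=x$. The Brjuno function
$\Phi:X\to\,]0,\infty]$ is
\[
\Phi=\sum_{k\ge0}\gamma_k,\qquad
\gamma_k=\alpha_0\alpha_1\cdots\alpha_{k-1}\log(1/\alpha_k).
\]
An element $x$ of $X$ is a \emph{Brjuno number} if $\Phi(x)<\infty$, and a
\emph{Cremer number} otherwise.

Yoccoz \cite{Y} introduced a version of this function in his work on the
linearization of holomorphic germs. Marmi, Moussa and Yoccoz \cite{MMY1} proved
that it has bounded mean oscillation. Balazard and Martin
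\cite[Th\'eor\`eme 1]{BM1} then determined its Lebesgue points, that is, the
points $x$ at which
\[
\lim_{h\to0}\frac1h\int_{x-h/2}^{x+h/2}|\Phi(t)-\Phi(x)|\,dt=0 .
\]
Our purpose is to give a simpler proof of their theorem. We state it in a form
which does not depend on the values assigned to $\Phi$ at rational points.

\begin{theo}[Balazard--Martin]\label{main}
The Lebesgue set of $\Phi$ coincides with the set of Brjuno numbers. More
precisely, let $x\in[0,1]$, and let $I$ range over the segments such that
$x\in I\subset[0,1]$.

$(i)$ If $x$ is a Brjuno number, then
\[
\frac1{|I|}\int_I|\Phi(t)-\Phi(x)|\,dt\to0\qquad(|I|\to0).
\]

$(ii)$ If $x$ is rational or is a Cremer number, then $\Phi(t)\to\infty$ as
$t\to x$ in $X$. Hence, for every real $c$,
\[
\frac1{|I|}\int_I|\Phi(t)-c|\,dt\to\infty\qquad(|I|\to0).
\]
\end{theo}

The difficulty lies in $(i)$, and more exactly in the tail of the series. Let
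$q_k(t)$ be the denominator of the $k$-th convergent of $t$. For an integer
$Q\ge1$ we write $\Phi=S_Q+R_Q$, where
\[
S_Q(t)=\sum_{k:\ q_k(t)<Q}\gamma_k(t),\qquad
R_Q(t)=\sum_{k:\ q_k(t)\ge Q}\gamma_k(t).
\]
We shall deduce $(i)$ from the following inequality, in which neither the
length nor the position of $I$ is restricted.

\begin{theo}\label{tail}
For every $Q\ge1$, every segment $I\subset[0,1]$ and every $x\in I\cap X$,
\[
\frac1{|I|}\int_IR_Q(t)\,dt\le R_Q(x)+\frac{16}{Q}.
\]
\end{theo}

For $Q=1$ this says that the mean of $\Phi$ on $I$ is at most
$\inf_{I\cap X}\Phi+16$. Since $\Phi$ is finite at the fixed point
$(\sqrt5-1)/2$ of $\alpha$, it follows that $\Phi$ is integrable, and that it
has bounded lower oscillation in the sense of Coifman and Rochberg \cite{CR}.
In particular its mean oscillation on $I$ is at most $32$, so the result of
\cite{MMY1} quoted above is recovered on $[0,1]$.

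\medskip

The original proof of Theorem \ref{main} \cite[\S\S3--9]{BM1} locates $I$ among
the cylinders of the continued fraction expansion, and attaches to it a depth
$K$ and a thickness. The integral of $\gamma_k$ is estimated separately for
$k<K$, $k=K$ and $k>K$, and the last two cases are subdivided. This calls on
the invariance of the Gauss measure, H\"older's inequality, changes of variable
by the $\alpha_k$, and bounds for the distance from $x$ to the ends of a
cylinder. The same estimates underlie the study of the Wilton function in
\cite{BM2}, and the quantitative form of Theorem \ref{main} due to Jaffard and
Martin \cite{JM}.

We need none of these tools. We group the terms according to the \emph{value}
of the convergent instead of its \emph{rank}. Each rational number then
contributes, up to a small error, a single truncated logarithm, and all these
functions obey the same inequality on every segment. The point at which the
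series is cut can therefore be chosen independently of $I$.

Several ingredients have precedents. A series indexed by the rationals, with
dilogarithms as its terms, represents the complex Brjuno function of Marmi,
Moussa and Yoccoz \cite[(1.7)]{MMY2}. They prove, with a complex analogue of
continued fractions, that its imaginary part tends to $\Phi(x)$
non-tangentially at each Brjuno number $x$ \cite[Theorem 5.19]{MMY2}, a
statement closely related to $(i)$. Our Lemma \ref{log} is a localized form of
the well-known fact that $\log(1/|u|)$ has bounded lower oscillation. Summing
bumps whose supports have controlled overlap is a familiar device in the
theory of bounded mean oscillation (see for example \cite{GJ}). Finally, the
argument for Cremer numbers is that of \cite[Proposition 14]{BM1}. No result
of these papers is assumed below.

\medskip

In \S\ref{cf} we collect the textbook facts on continued fractions that we
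use, and compare $R_Q$ with a sum over the rationals. Theorem \ref{tail} is
proved in \S\ref{mean} and Theorem \ref{main} in \S\ref{proof}. We close with
two questions in \S\ref{questions}.

A segment is a compact interval of positive length, and $|E|$ is the Lebesgue
measure of $E$. A rational number $r=p/q$ is always written in lowest terms,
with $q\ge1$. The Iverson bracket $[A]$ is $1$ or $0$ according as $A$ is true
or false. Series with non-negative terms take their values in $[0,\infty]$ and
are integrated term by term.

\section{Continued fractions}\label{cf}

\subsection{Partial quotients, convergents}

Let $t\in X$; we omit it from the notation when no confusion can arise. Its
partial quotients are the integers $a_k=\lfloor1/\alpha_{k-1}\rfloor\ge1$
($k\ge1$). Its convergents $r_k=p_k/q_k$ ($k\ge0$) are pairwise distinct
irreducible fractions in $[0,1]$, and
\begin{gather}
q_{-1}=0,\qquad q_0=1,\qquad q_{k+1}=a_{k+1}q_k+q_{k-1},\label{rec}\\
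|t-r_k|=\frac{\alpha_k}{q_kD_k},\qquad\text{where }
D_k=q_k+\alpha_kq_{k-1}\label{dist}
\end{gather}
(see \cite[Chapter X]{HW}). The only other fact that we quote is Legendre's
criterion \cite[Theorem 184]{HW}: \emph{if $t$ belongs to the interval}
\[
J_r=\Big]r-\frac1{2q^2},\,r+\frac1{2q^2}\Big[\qquad(r=p/q),
\]
\emph{then $r$ is a convergent of $t$.}

By \eqref{rec}, the sequence $(q_k)$ is non-decreasing, $q_k\ge k$ and
$q_{k+2}\ge2q_k$. Therefore
\begin{equation}\label{sum}
\sum_{k:\ q_k\ge Q}\frac1{q_k}
\le\frac2Q\Big(1+\frac12+\frac14+\cdots\Big)=\frac4Q .
\end{equation}
We also have $D_0=1$ and
$D_{k+1}=(a_{k+1}+\alpha_{k+1})q_k+q_{k-1}=D_k/\alpha_k$, whence
\begin{equation}\label{gamma}
\gamma_k=\frac{\log(1/\alpha_k)}{D_k}.
\end{equation}

The map $\alpha$ is continuous on $X$. So the $\gamma_k$ are continuous on $X$,
and the $a_k$ and $q_k$ are locally constant there. It follows that the finite
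sum $S_Q=\sum_{k<Q}[q_k<Q]\,\gamma_k$ is continuous on $X$.

\subsection{Comparison of $R_Q$ with a sum over the rationals}

Put
\[
\ell(u)=\max\big(0,\log(1/|u|)\big),\qquad
f_r(t)=\frac1q\,\ell\big(2q^2(t-r)\big)\qquad(r=p/q).
\]
The scale is chosen so that $f_r$ vanishes outside $J_r$. Let
\[
G_Q=\sum_{r:\ q\ge Q}f_r,
\]
where, here and below, the sum is over the rationals $r=p/q$ of $[0,1]$ with
$q\ge Q$.

\begin{prop}\label{compare}
On $X$ we have $R_Q\le G_Q+4/Q$ and $G_Q\le R_Q+4/Q$.
\end{prop}

\begin{proof}
Fix $t\in X$. By Legendre's criterion,
$G_Q(t)=\sum_{k:\,q_k\ge Q}f_{r_k}(t)$. In view of \eqref{sum}, it is enough
to show that
\begin{equation}\label{term}
|\gamma_k(t)-f_{r_k}(t)|\le1/q_k\qquad(k\ge0).
\end{equation}
Put $L=\log(1/\alpha_k)>0$ and $\theta=q_k/D_k$. By \eqref{gamma} and
\eqref{dist},
\[
q_k\gamma_k(t)=\theta L,\qquad
q_kf_{r_k}(t)=\ell(2\theta\alpha_k)=\max\big(0,L-\log(2\theta)\big).
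\]
Now $1/(1+\alpha_k)\le\theta\le1$, so that $0\le(1-\theta)L\le\alpha_kL\le1$
and $0\le\log(2\theta)\le1$. Both displayed quantities thus lie in $[L-1,L]$,
which gives \eqref{term}.
\end{proof}

\section{Estimates in the mean on a segment}\label{mean}

\subsection{The truncated logarithm}

In the next lemma, the error term involves only the part of the segment that
meets the support of $\ell$. This is what will allow us to sum over all the
rationals.

\begin{lem}\label{log}
For every segment $I\subset\Real$ and every $x\in I\setminus\{0\}$,
\[
\int_I\ell(u)\,du\le|I|\,\ell(x)+2\,\big|I\cap[-1,1]\big| .
\]
\end{lem}

\begin{proof}
We may suppose that $I\cap[-1,1]=[a,b]$ with $a<b$, since otherwise the
integral vanishes. As $\ell$ is even, we may also suppose that $|a|\le b$.
Then either $b=1$, or else $I=[a,b]$ and $|x|\le b$. In both cases
$\log(1/b)\le\ell(x)$. Hence
\[
\int_I\ell(u)\,du-|I|\,\ell(x)\le\int_a^b\log\frac b{|u|}\,du
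=b-a-a\log\frac b{|a|},
\]
where the last term is $0$ if $a=0$. It remains to observe that
\[
|a|\log(b/|a|)\le b-|a|\le b-a,
\]
because $\log z\le z-1$ for $z>0$.
\end{proof}

\subsection{Proof of Theorem \ref{tail}}

After the substitution $u=2q^2(t-r)$, Lemma~\ref{log} reads
\[
\int_If_r(t)\,dt\le|I|\,f_r(x)+2\int_I\frac{[t\in J_r]}{q}\,dt .
\]
Summing over $r$, we obtain
\begin{align*}
\int_IG_Q(t)\,dt
&\le|I|\,G_Q(x)+2\int_I\ \sum_{r:\ q\ge Q}\frac{[t\in J_r]}{q}\,dt\\
&\le|I|\,G_Q(x)+2\int_I\ \sum_{k:\ q_k(t)\ge Q}\frac1{q_k(t)}\,dt
  \expli{Legendre's criterion}\\
&\le|I|\,\big(G_Q(x)+8/Q\big)\expli{by \eqref{sum}}.
\end{align*}
By Proposition \ref{compare}, replacing $G_Q$ with $R_Q$ costs at most $4|I|/Q$
on each side. This proves Theorem \ref{tail}.\qed

\section{Proof of Theorem \ref{main}}\label{proof}

\subsection{Behaviour of $\Phi$ near a rational point or a Cremer number}

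If $r\in[0,1]$ is rational, Proposition \ref{compare} with $Q=1$ gives
\[
\Phi(t)\ge G_1(t)-4\ge f_r(t)-4\to\infty\qquad(t\to r,\ t\in X).
\]
If $x$ is a Cremer number, the continuity of $S_Q$ gives
$\liminf_{t\to x}\Phi(t)\ge S_Q(x)$ for every $Q$, and
$S_Q(x)\to\Phi(x)=\infty$ as $Q\to\infty$. This proves $(ii)$.

\subsection{Behaviour of $\Phi$ near a Brjuno number}

Let $x$ be a Brjuno number and let $Q\ge1$. For $t\in X$,
\[
|\Phi(t)-\Phi(x)|\le|S_Q(t)-S_Q(x)|+R_Q(t)+R_Q(x).
\]
We take the mean over $I$. The continuity of $S_Q$ and Theorem \ref{tail} yield
\[
\limsup_{|I|\to0}\frac1{|I|}\int_I|\Phi(t)-\Phi(x)|\,dt
\le2R_Q(x)+\frac{16}Q .
\]
The left side does not depend on $Q$. The right side tends to $0$ as
$Q\to\infty$, because $R_Q(x)$ is a remainder of the convergent series
$\Phi(x)$. This proves $(i)$, and with it Theorem \ref{main}.\qed

\section{Questions}\label{questions}

We have not tried to optimize the constant $16$. What is the exact value of
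\[
\sup_{I\subset[0,1]}\Big(\frac1{|I|}\int_I\Phi(t)\,dt-\inf_{I\cap X}\Phi\Big)\,?
\]

The proof of $(i)$ applies without change to the Wilton function
$\sum_k(-1)^k\gamma_k$ at a Brjuno number, since its tails are dominated by
$R_Q$. It says nothing about the points where this series converges only
conditionally, at which the primitive is still differentiable \cite{BM2}. Can a
sum over the rationals, with an odd function in place of $\ell$, give a
comparably short proof at those points?

\end{document}
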